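\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ex}{\E_\xi}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hl}{\hat\lambda}
\DeclareMathOperator{\mmse}{mmse}

\begin{document}

\title[Gaussian equivalence for Hawkes processes]
{Gaussian equivalence for a partially observed interacting system of Hawkes processes}
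\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ linear Hawkes processes coupled by an unknown subcritical network with weights of order $1/N$. Only $K$ of them are recorded, during a time $t$, with $1\ll K\ll N$ and $t\gg K$. We prove that this record is as informative, to leading order, as the observation of the mean rates and cross-covariance densities of the $K$ individuals in Gaussian white noise. The equivalence holds for mutual informations and for optimal mean square errors, and the law of the network is arbitrary. It yields the exact optimal error for the edges of a Bernoulli graph, on the time scale $N^2$, and the exact threshold and optimal error for the recovery of two communities, on the time scale $N^2/K$. The main step is to show that the nonlinear filter which accounts for the hidden individuals is asymptotically linear.
\end{abstract}

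\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
A population of $N$ individuals is described by baseline rates $\mu_i>0$ and interaction kernels $\phi_{ij}:[0,\infty)\to[0,\infty)$. These parameters are unknown. We treat them as measurable functions of a random variable $\xi$, called the \emph{network}, which takes values in a standard Borel space and may also contain latent features of the individuals. Given $\xi$, let $(Z^1,\dots,Z^N)$ be the stationary Hawkes process with intensities
\begin{equation}\label{sys}
\lambda^i_s=\mu_i+\frac1N\sum_{j=1}^N\int_{-\infty}^{s-}\phi_{ij}(s-u)\,dZ^j_u,\qquad i=1,\dots,N.
\end{equation}
Only the first $K$ individuals are recorded. We write $\bZ_t$ for the collection of their jump times in $[0,t]$.

\subsection{An illustrating example}\label{ex}
Fix $\mu>0$, $p\in(0,1]$ and a bounded, exponentially decaying function $\phi\ge0$ whose integral $\Lambda$ satisfies $0<\Lambda p<1$. Let $d$ divide $N$, and let $P$ be a $d\times d$ matrix with entries in $[0,1]$. We require that the rows of $P$ be rearrangements of one another, and that all rows and columns have mean $p$. Both $d$ and $P$ may depend on $N$.

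Split the population uniformly at random into $d$ classes of equal size, and call $\sigma_i$ the class of $i$. Given $\sigma$, draw independent variables $\theta_{ij}\sim\mathrm{Bernoulli}(P_{\sigma_i\sigma_j})$, and put
$$\xi=(\sigma,\theta),\qquad \mu_i=\mu,\qquad \phi_{ij}=\theta_{ij}\phi .$$
Thus $j$ excites $i$ when $\theta_{ij}=1$. To ensure stability, we fix $\bar p\in(p,1/\Lambda)$ and set all the $\phi_{ij}$ to zero if some column sum of $\theta$ exceeds $N\bar p$. This event has exponentially small probability.

For $d=1$ this is the stationary version of the model of \cite{DF,L1,L2}. For fixed $d$ it is a stochastic block model. For $d=N$ and $P$ circulant, the individuals have hidden positions on a ring. In all cases the classes have asymptotically the same activity, so they cannot be read from the mean field limit.

\subsection{Motivations and main goals}
Delattre and Fournier \cite{DF} raised the problem of learning the graph of a large system from its activity alone. For $d=1$ and $K=N$, they built an estimator of $p$. Liu extended it to $K\le N$ in \cite{L1} and studied its asymptotic law in \cite{L2}; see \cite{LXZ} for a recent treatment of the subcritical case. These papers analyse particular estimators of one summary of the graph. The question behind them is broader: which features of the network can be recovered from $\bZ_t$, after how long, and with what optimal accuracy?

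The difficulty is that the recorded individuals do not form a Hawkes process. Their likelihood is an integral over all the actions of the $N-K$ hidden individuals, who produce almost all of the excitation when $K\ll N$. We show that, in this regime, the problem nevertheless reduces to a Gaussian one with an explicit signal.

\subsection{Assumptions}
We suppose that there are constants $A\geq 1$, $c_0>0$ and $a<1$, independent of $N$, such that almost surely, for all $i$, $j$ and $s$,
\begin{equation}\tag{$H$}
A^{-1}\le\mu_i\le A,\qquad \phi_{ij}(s)\le Ae^{-c_0s},\qquad \frac1N\sum_{l=1}^N\int_0^\infty\phi_{lj}(u)\,du\le a .
\end{equation}
The last condition says that an action triggers on average at most $a$ new ones. Nothing else is assumed about the law of $\xi$. All limits are taken in the regime
\begin{equation}\label{reg}
K\to\infty,\qquad \e^2:=\frac{K^2}{N^2}+\frac Kt\to0 .
\end{equation}

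\subsection{The result in the general case}
Given $\xi$, let $m_i$ be the mean rate of $Z^i$. For $u>0$, let $\Gamma_{ij}(u)$ be the covariance density of $dZ^i_{s+u}$ and $dZ^j_s$, also known as the cross-correlogram. Both are explicit functions of the whole network, see \eqref{mom}. In the Hilbert space $\HH=\R^K\oplus L^2(0,\infty)^{K\times K}$, consider the element $h=h(\xi)$ with coordinates
$$
h_i=2\sqrt{m_i},\qquad h_{ij}=\frac{\Gamma_{ij}}{\sqrt{m_im_j}},\qquad 1\le i,j\le K .
$$
We call $(h_i)$ its \emph{rate part} and $(h_{ij})$ its \emph{covariance part}.

For an $\HH$-valued function $f$ of $\xi$, put $G^f_t=tf+B_t$, where $B$ is a cylindrical Brownian motion on $\HH$ independent of everything else. Observing $G^f_t$ means observing all the coordinates of $f$ in independent Gaussian noises of level $t^{-1/2}$.

We denote by $I(\cdot\,;\cdot\,|\,\cdot)$ the conditional mutual information, and by
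$$\mmse(V|\cD)=\E\|V-\E[V|\cD]\|^2$$
the smallest mean square error with which $V$ can be estimated from the data $\cD$.

\begin{theorem}\label{main}
Assume $(H)$ and \eqref{reg}. Let $f=h$, or more generally let $f$ be an $\HH$-valued function of $\xi$ such that $\E\|f-h\|^2=o(\e^2)$.

(i) Uniformly over all measurable functions $\zeta$ and $S$ of $\xi$,
$$
I(\zeta;\bZ_t\,|\,S)=I(\zeta;G^f_t\,|\,S)+o\Big(K+\frac{K^2t}{N^2}\Big).
$$

(ii) For every $\eta\in(0,1/2)$, uniformly over all orthogonal projections $\Pi$ of $\HH$,
$$
\mmse(\Pi f|G^f_{(1+\eta)t})-o(\e^2)\le\mmse(\Pi f|\bZ_t)\le\mmse(\Pi f|G^f_{(1-\eta)t})+o(\e^2).
$$
For $f=h$, the error terms are also uniform in the law of $\xi$.
\end{theorem}

Here $\zeta$ is any feature that one wishes to learn, and $S$ is any side information. The scales are the natural ones. The mean square errors in (ii) are at most of order $\e^2$, and $t\e^2=K+K^2t/N^2$ is the order of the information which can be gained by doubling the length of the record. The theorem thus says that the hidden individuals matter only through $m_i$ and $\Gamma_{ij}$, and that correlations of order three and higher bring nothing at leading order. Unknown nuisance parameters, such as $\mu$ and $\phi$, can be included in $\xi$.

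\subsection{The results for Bernoulli graphs}
We return to the model of Subsection \ref{ex}, with $K\to\infty$ and $K/N\to0$. We put $\theta^K=(\theta_{ij})_{i,j\le K}$ and $\sigma^K=(\sigma_i)_{i\le K}$, and $\cN$ denotes a standard Gaussian variable. The first result concerns the edges in the model of \cite{DF,L1,L2}.

\begin{theorem}\label{edges}
Let $d=1$ and $t=\tau N^2$, with $\tau>0$ fixed. Let $\vartheta\sim\mathrm{Bernoulli}(p)$ be independent of $\cN$, and set $y=\sqrt\tau\,\|\phi\|_2\,\vartheta+\cN$. Then
$$
\mmse(\theta_{12}|\bZ_t)\to\mmse(\vartheta|y),\qquad K^{-2}I(\theta^K;\bZ_t)\to I(\vartheta;y).
$$
\end{theorem}

The classes become visible much earlier, at a time when no individual edge is. For $u>0$, define the $d\times d$ matrices
$$
\psi(u)=\sum_{n\ge1}d^{1-n}P^n\phi^{*n}(u),\qquad \chi(u)=\psi(u)+\frac1d\int_0^\infty\psi(u+v)\psi(v)^{T}dv .
$$
Let $Y^\tau$ be the observation of
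$$
dY^\tau_{ij}(u)=\sqrt{\tau/K}\;\chi_{\sigma_i\sigma_j}(u)\,du+dB_{ij}(u),\qquad u>0,\quad i,j\le K,
$$
where the $B_{ij}$ are independent Brownian motions. This model involves neither the edges nor the hidden individuals. Put $M(\cD)=K^{-2}\sum_{i,j\le K}\mmse(\chi_{\sigma_i\sigma_j}|\cD)$, errors being measured in $L^2(0,\infty)$.

\begin{theorem}\label{classes}
Let $t=\tau N^2/K$, with $\tau>0$ fixed. Then
$$I(\sigma^K;\bZ_t)=I(\sigma^K;Y^\tau)+o(K),$$
and for every $\eta\in(0,1/2)$,
$$
M(Y^{(1+\eta)\tau})-o(1)\le M(\bZ_t)\le M(Y^{(1-\eta)\tau})+o(1).
$$
\end{theorem}

For fixed $d$ and $P$, the model $Y^\tau$ is a problem of low-rank matrix estimation in Gaussian noise. Its known solution for two classes gives the following phase transition. We write $\hat\phi(x)=\int_0^\infty e^{-\mathrm{i}xs}\phi(s)ds$.

\begin{cor}\label{two}
Take two classes, labelled $\pm1$, with $P_{\sigma_i\sigma_j}=p+\delta\sigma_i\sigma_j$ for a fixed $\delta\ne0$. Put
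$$
\kappa=\frac1{2\pi}\int_\R\Big(\frac1{|1-\delta\hat\phi(x)|^2}-1\Big)^2dx,\qquad t=\frac{\rho N^2}{\kappa K},
$$
with $\rho>0$ fixed. Let $q$ be the largest solution in $[0,1]$ of $q=\E\tanh(\rho q+\sqrt{\rho q}\,\cN)$. Then
\begin{gather*}
\mmse(\sigma_1\sigma_2|\bZ_t)\to1-q^2,\\
K^{-1}I(\sigma^K;\bZ_t)\to\frac\rho4(1+q)^2-\E\log\cosh(\rho q+\sqrt{\rho q}\,\cN).
\end{gather*}
An estimator $\hat\sigma\in\{\pm1\}^K$ with $\liminf\E|K^{-1}\sum_{i\le K}\hat\sigma_i\sigma_i|>0$ exists if and only if $\rho>1$.
\end{cor}

\begin{remark}
The critical time $N^2/(\kappa K)$ depends on neither $\mu$ nor $p$. It involves chains of excitations of every length, and these run almost entirely through hidden individuals. For $\phi(s)=e^{-bs}$ one finds $\kappa=\delta^2(2b-\delta)^2/[4(b-\delta)^3]$.
\end{remark}

\begin{remark}
In \cite{L2} the system starts at time $0$ with no past, and the subcritical estimator uses only the interval $[t,2t]$. By the cluster construction of Subsection \ref{clu}, that system agrees on $[t,2t]$ with the stationary one, outside an event of probability $O(Ne^{-ct})$.
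\end{remark}

We do not treat the supercritical case, nor the case where $K$ is proportional to $N$, for which we do not expect white noise to be the right limit. We make no claim about computational cost. Finally, the error in Theorem \ref{main} is too large to give efficiency bounds for a single real parameter such as $p$.

\subsection{References and fields of application}
The model goes back to Hawkes \cite{H}, and its branching structure to Hawkes and Oakes \cite{HO}. For a related system of binary chains, Chevallier, L\"ocherbach and Ost \cite{CLO} estimate the density of the graph. In the same system, Chevallier and Ost \cite{CO} recover the excitatory and inhibitory populations, and show that a time of order $N$ is necessary and sufficient up to logarithms. Their work, which assumes full observation, is the closest one to Corollary \ref{two}; see also \cite{CF} for the covariances of such systems. For fully observed Hawkes processes, \cite{LB} gives the order of the time needed to recover a sparse network, and \cite{BLM} estimates a graphon. We know of no earlier result that identifies the limiting information or the optimal errors in a partially observed Hawkes network.

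Several ideas are borrowed. The comparison of a matrix estimation problem with a Gaussian one, at the level of mutual information, is due to Deshpande, Abbe and Montanari \cite{DAM} and to Krzakala, Xu and Zdeborov\'a \cite{KXZ}, for conditionally independent entries. Like them, we replace the observations by Gaussian ones a little at a time. The Gaussian problem used in Corollary \ref{two} is solved in \cite{DAM}; see \cite{LM} for higher rank. The tree expansion in Lemma \ref{cum} is that of Jovanovi\'c, Hertz and Rotter \cite{JHR}. Our main new tool, Theorem \ref{filter}, comes from combining this expansion with the Fock space isometry of Last and Penrose \cite{LP}.

Similar questions arise in

$\bullet$ neuroscience, where a small fraction of the neurons is recorded, and where effective interactions through hidden neurons have been computed by mean field expansions \cite{BR};

$\bullet$ finance and climate science, where communities are inferred from time series \cite{HP};

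$\bullet$ signal processing on partially observed graphs \cite{WE}.

\subsection{Plan of the paper}
Section \ref{sprel} contains information identities and estimates on clusters. We linearize the filter in Section \ref{sfil} and compare the two observations on a short time interval in Section \ref{sloc}. Theorem \ref{main} is proved in Section \ref{smain}. Section \ref{smat} studies the random matrix $\theta$, and Section \ref{sber} completes the proofs for Bernoulli graphs. Two elementary lemmas are kept for the appendix.

\subsection{Important notation}
We write $\Ex$ for the expectation given $\xi$, and $\gamma=K/N$. The constants $C,c>0$ may change from line to line. They depend only on $A,c_0,a$ and, in Sections \ref{smat} and \ref{sber}, on the fixed parameters of the example. Any other dependence is shown as a subscript. We always take $N$ large enough.

\section{Preliminaries}\label{sprel}

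\subsection{Some notations and identities}
The value $G^f_u$ is a sufficient statistic for the path $(G^f_v)_{v\le u}$, and we identify the two. If $(\xi,S)$ is independent of the noise and $\E\|f\|^2<\infty$, then, see \cite{GSV,Za},
\begin{equation}\label{immse}
I(\xi;G^f_u\,|\,S)=\frac12\int_0^u\mmse(f|S,G^f_v)\,dv\le\frac u2\,\E\|f\|^2 .
\end{equation}

Next, put $\ell(x,y)=x\log(x/y)-x+y$. By Taylor's formula,
\begin{equation}\label{ell}
\ell(x,y)=\frac{(x-y)^2}{2z}\quad\hbox{for some $z$ between $x$ and $y$.}
\end{equation}
Consider two laws $\PP,\QQ$ for an initial variable and $K$ counting processes on $(s,s+T]$. Suppose that the initial variable has the same distribution under both. Suppose also that, in the filtration generated by all these objects, the processes have intensities $a^i$ under $\PP$ and $b^i$ under $\QQ$, bounded from below and square integrable under $\PP$. The likelihood formula for point processes, see \cite[Chapter VI]{Bre}, gives the relative entropy
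\begin{equation}\label{kl}
\mathrm{Ent}(\PP\,|\,\QQ)=\sum_{i\le K}\int_s^{s+T}\E_\PP[\ell(a^i_v,b^i_v)]\,dv .
\end{equation}

We view $Z$ as a random subset of $\XX=\{1,\dots,N\}\times\R$, endowed with the product $dx$ of the counting and Lebesgue measures. For $x=(i,s)$ we set $m(x)=m_i$. For $g\in L^1\cap L^2(\XX)$ and a finite set $\omega\subset\XX$, we put
$$
U(g)=\sum_{x\in Z}g(x)-\int g(x)m(x)\,dx,\qquad g(\omega)=\sum_{x\in\omega}g(x).
$$

\subsection{Some auxiliary processes}\label{clu}
In this subsection and in Section \ref{sfil}, the network $\xi$ is fixed. By \cite{HO}, $Z$ is built as follows. Ancestors appear at $i$ at rate $\mu_i$. Each point $(j,u)$ has children according to a Poisson process with intensity $N^{-1}\phi_{ij}(s-u)$ at $(i,s)$, $s>u$. An ancestor and its descendants form a finite \emph{cluster} $\omega$. The clusters form a Poisson process, whose intensity measure we call $\nu$, and $Z$ is their union. In particular, $U(g)$ is the compensated sum of $g(\omega)$ over all clusters.

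With $\Phi=(N^{-1}\phi_{ij})$ and $\Psi=\sum_{n\ge1}\Phi^{*n}$, the mean density at $(i,s)$ of the descendants of $(j,u)$ is $\Psi_{ij}(s-u)$. One has the classical formulae
\begin{equation}\label{mom}
\begin{gathered}
m_i=\mu_i+\sum_{j=1}^N\mu_j\int_0^\infty\Psi_{ij}(v)\,dv,\\
\Gamma_{ij}(u)=m_j\Psi_{ij}(u)+\sum_{l=1}^Nm_l\int_0^\infty\Psi_{il}(u+v)\Psi_{jl}(v)\,dv .
\end{gathered}
\end{equation}
Let $k_n$ be the mean density on $\XX^n$ of the ordered $n$-tuples of distinct points belonging to the same cluster. Thus $k_1=m$, and $k_2((i,s),(j,u))=\Gamma_{ij}(s-u)$ for $s>u$. The covariance of $U(g)$ and $U(g')$ is
$$
\int g(\omega)g'(\omega)\,\nu(d\omega)=\int g'\,\Sigma g\,dx,\quad\hbox{where}\quad \Sigma g(x)=m(x)g(x)+\int k_2(x,y)g(y)\,dy .
$$

\begin{lemma}\label{cum}
(i) We have $A^{-1}\le m_i\le C$ and $\Psi_{ij}(u)+\Gamma_{ij}(u)\le Ce^{-cu}/N$. In particular, the covariance part of $h$ has norm at most $C\gamma$.

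(ii) For $0\le l\le n-1$, the integral of $k_n$ with respect to $l$ of its arguments is bounded by $(Cn^2)^nN^{l+1-n}$.
\end{lemma}

\begin{proof}
By $(H)$, there are $c>0$ and $a'<1$ such that $\sum_i\int e^{cu}\Phi_{ij}(u)du\le a'$ and $e^{cu}\Phi_{ij}(u)\le A/N$. Hence $e^{cu}\Phi^{*n}_{ij}(u)\le(a')^{n-1}A/N$. Summing over $n$ and using \eqref{mom} gives (i).

For (ii), take $n$ distinct points of a cluster and add the most recent common ancestors of their pairs. This adds at most $n-1$ points. Joining each point to its closest ancestor in the enlarged set produces a rooted tree, in which the edges leaving a vertex pass through distinct children. Since offspring are Poisson, the contribution of a given tree to $k_n$ is at most the integral, over the added points, of $m(\mathrm{root})$ times one factor $\Psi$ per edge; see \cite{JHR}. By Cayley's formula, there are at most $n(2n)^{2n-2}$ trees.

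Now integrate also over $l$ of the original points. There remain $n-l\geq 1$ fixed vertices. Re-root the tree at one of them, and bound the factor of each edge by $CN^{-1}e^{-c|s-s'|}$, where $s,s'$ are the times of its ends. For each of the $n-l-1$ other fixed vertices, bound the edge leading towards the root by $C/N$. Then integrate the free vertices, starting from those farthest from the root. Each integration uses one edge and gives a factor $C$. The tree therefore contributes at most $C^{2n}N^{l+1-n}$.
\end{proof}

\begin{lemma}\label{moments}
For every integer $n\geq 1$ and every $F\ge0$,
\begin{equation}\label{palm}
\int|\omega|^n\sum_{x\in\omega}F(x)\,\nu(d\omega)\le C_n\int F(x)\,dx .
\end{equation}
Moreover $\Ex[U(g)^2]\le C\|g\|_2^2$ and $\Ex[U(g)^{2n}]\le C_n(\|g\|_2+\|g\|_\infty)^{2n}$.
\end{lemma}

\begin{proof}
Write $|\omega|^n$ as a linear combination of the products $(|\omega|-1)\cdots(|\omega|-l)$, $0\le l\le n$. The $l$-th product contributes $\int F(x)k_{l+1}(x,y)\,dx\,dy$, so \eqref{palm} follows from Lemma \ref{cum}. For $l\ge2$, the $l$-th cumulant of $U(g)$ is $\int g(\omega)^l\nu(d\omega)$. Since $|g(\omega)|^l\le|\omega|^{l-1}\sum_{x\in\omega}|g(x)|^l$, it is bounded by $C_l\|g\|_2^2\|g\|_\infty^{l-2}$. The moment bounds follow.
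\end{proof}

\section{A limit theorem for the filter}\label{sfil}

Given $\xi$, the intensity of a recorded individual in the filtration of the record is the filter $\hl^i_v=\Ex[\lambda^i_v\,|\,\bZ_{v-}]$. It is a nonlinear function of the whole recorded past. This section shows that it is close to an explicit linear one.

\begin{theorem}\label{filter}
Assume $(H)$. For all $i\le K\le N$ and $v\ge0$,
$$
\Ex\Big[\Big(\hl^i_v-m_i-\sum_{j\le K}\int_0^{v-}\frac{\Gamma_{ij}(v-w)}{m_j}\,(dZ^j_w-m_jdw)\Big)^2\Big]\le\frac{CK}{N^2}\Big(\frac{K^2}{N^2}+\frac1K\Big).
$$
\end{theorem}

The variance of the linear term is at most $CK/N^2$, so the error is negligible on that scale when $1\ll K\ll N$. The proof rests on the next lemma: a linear functional which is uncorrelated with the observations has a small conditional expectation.

\begin{lemma}\label{key}
Let $O\subset\XX$ be bounded and measurable, and let $g\in L^1\cap L^2(\XX)$. Then
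$$
\Ex\Big[\big(\Ex[U(g)\,|\,Z\cap O]\big)^2\Big]\le C\,\|\one_O\Sigma g\|_2^2+\frac CN\|g\|_2^2 .
$$
\end{lemma}

\begin{proof}
By duality, it suffices to bound $|\Ex[U(g)F]|^2$ by the right-hand side, for every bounded function $F$ of $Z\cap O$ with $\Ex[F^2]\le1$. Put $n_0=\lfloor N^{1/5}\rfloor$ and write $U(g)=U'+U''$, where $U'$ is the compensated sum over the clusters with at most $n_0$ points.

\smallskip
{\bf Step 1.} The large clusters are negligible. Indeed, by \eqref{palm},
\begin{equation}\label{big}
\Ex[(U'')^2]=\int\one_{\{|\omega|>n_0\}}g(\omega)^2\nu(d\omega)\le n_0^{-5}\int|\omega|^6\sum_{x\in\omega}g(x)^2\,\nu(d\omega)\le\frac CN\|g\|_2^2 .
\end{equation}

{\bf Step 2.} Let $D_xF(Z)=F(Z\cup\{x\})-F(Z)$ and
$$F_n(x_1,\dots,x_n)=\Ex[D_{x_1}\cdots D_{x_n}F(Z)].$$
The Fock space isometry \cite[Theorem 1.1]{LP} states that the variance of a square integrable functional of a Poisson process with intensity $\pi$ equals $\sum_{n\ge1}\frac1{n!}\int(\E[D_{x_1}\cdots D_{x_n}\,\cdot\,])^2d\pi^{\otimes n}$. The clusters reduced to one point form a Poisson process $Z^\circ$ on $\XX$, independent of the other clusters. By $(H)$, its intensity is at least $1/(Ae)$. Applying the isometry to $\Ex[F|Z^\circ]$ gives
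\begin{equation}\label{fock}
\sum_{n\ge1}\frac{(Ae)^{-n}}{n!}\,\|F_n\|_{L^2(O^n)}^2\le1 .
\end{equation}

{\bf Step 3.} The Mecke formula for the Poisson process of clusters reads
$$
\Ex[U'F]=\int\one_{\{|\omega|\le n_0\}}\,g(\omega)\,\Ex[F(Z\cup\omega)-F(Z)]\,\nu(d\omega).
$$
We use the finite expansion $F(Z\cup\omega)-F(Z)=\sum_{n\ge1}\frac1{n!}\sum D_{x_1}\cdots D_{x_n}F(Z)$, where the inner sum runs over the $n$-tuples of distinct points of $\omega\cap O$. This gives
$$
\Ex[U'F]=\sum_{n=1}^{n_0}\frac1{n!}\int_{O^n}g_nF_n\,dx,
$$
where $g_n$ is defined like $k_n$, each cluster being weighted by $\one_{\{|\omega|\le n_0\}}g(\omega)$. By \eqref{fock} and the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
|\Ex[U'F]|^2\le\sum_{n=1}^{n_0}(Ae)^n\|g_n\|^2_{L^2(O^n)} .
\end{equation}

{\bf Step 4.} For $g'\in L^2(O)$, we have $\int g'(\Sigma g-g_1)dx=\Ex[U''U(g')]$. By \eqref{big} and Lemma \ref{moments}, it follows that
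$$\|g_1\|_{L^2(O)}\le\|\one_O\Sigma g\|_2+CN^{-1/2}\|g\|_2 .$$
For $n\ge2$ and $x=(x_1,\dots,x_n)$, each point in the sum $g(\omega)$ is either one of the $x_l$ or a further point. Hence
$$
|g_n(x)|\le\int|g(y)|\,k_{n+1}(y,x)\,dy+\sum_{l=1}^n|g(x_l)|\,k_n(x).
$$
By Schur's test, the squared $L^2$ norm of the first term is at most
$$
\|g\|_2^2\;\sup_x\int k_{n+1}(y,x)\,dy\;\,\sup_y\int k_{n+1}(y,x)\,dx .
$$
That of the second term is at most $n^2\|g\|_2^2\,\|k_n\|_\infty\sup_{x_1}\int k_n\,dx_2\cdots dx_n$. Lemma \ref{cum} now gives
$$
(Ae)^n\|g_n\|_2^2\le(Cn^4)^{n+1}N^{1-n}\|g\|_2^2\le(Cn^4)^3\,2^{2-n}\,N^{-1}\|g\|_2^2,\qquad 2\le n\le n_0,
$$
because $Cn_0^4/N\le1/2$. Inserting these bounds in \eqref{cs} and recalling \eqref{big} ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{filter}]
Let $O=\{1,\dots,K\}\times[0,v)$ and
$$
g^1(j,w)=\frac{\phi_{ij}(v-w)}N\one_{\{w<v\}},\qquad g^2(j,w)=\frac{\Gamma_{ij}(v-w)}{m_j}\one_O(j,w).
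$$
Then $\lambda^i_v-m_i=U(g^1)$, and the quantity to be estimated is $\Ex[U(g^1-g^2)\,|\,Z\cap O]$. We have $\|g^1\|_2^2\le C/N$ and $\|g^2\|_2^2\le CK/N^2$.

Since $Z^i-\int\lambda^i$ is a martingale, the covariance density of $\lambda^i_v$ and $dZ^j_w$ is $\Gamma_{ij}(v-w)$ for $w<v$. In other words, $\Sigma g^1=mg^2$ on $O$. Therefore, for $x\in O$,
$$
\Sigma(g^1-g^2)(x)=-\int_Ok_2(x,y)g^2(y)\,dy .
$$
As $\sup_x\int_Ok_2(x,y)dy\le C\gamma$, Schur's test gives $\|\one_O\Sigma(g^1-g^2)\|_2^2\le C\gamma^2K/N^2$. It remains to apply Lemma \ref{key}.
\end{proof}

\section{Some limit theorems on a short time interval}\label{sloc}

From now on $\xi$ is random. Throughout this section we assume $(H)$ and \eqref{reg}, we fix $s,u\ge0$ with $\max(s,u)\ge t/4$, and we put $\cH=(\bZ_s,G^h_u)$. We show that, given $\cH$, extending either observation by a time $T$ brings nearly the same information.

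The notation $o_T(\cdot)$ refers to the limit \eqref{reg}. It is uniform in $s$, $u$, the law of $\xi$, and $T$ in any bounded subset of $[1,\infty)$. The constants in $O(\cdot)$ do not depend on $T$.

\begin{prop}\label{local}
We have $\mmse(h|\cH)\le C\e^2$, and
\begin{align}
I(\xi;G^h_{u+T}\,|\,\cH)&=\frac T2\mmse(h|\cH)+o_T(\e^2),\label{locG}\\
I(\xi;\bZ_{s+T}\,|\,\cH)&=\frac T2\mmse(h|\cH)+O(\e^2)+o_T(\e^2).\label{locZ}
\end{align}
\end{prop}

The proof uses two lemmas. We put $\beta=\e/\sqrt K$, so that $\sqrt K/N\le\beta$ and $t^{-1/2}\le\beta$.

\begin{lemma}\label{rates}
There are $\cH$-measurable variables $r_i\in[A^{-1},C]$ such that, for all $i\le K$ and $v\ge0$,
$$
\|r_i-m_i\|_{L^8}\le C\beta,\qquad\|\hl^i_v-r_i\|_{L^2}\le C\beta,\qquad\|\hl^i_v-m_i\|_{L^4}\le CN^{-1/2}.
$$
The element $h^0\in\HH$ with rate part $(2\sqrt{r_i})$ and covariance part $0$ satisfies $\E\|h-h^0\|^4\le C\e^4$.
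\end{lemma}

\begin{proof}
If $s\ge t/4$, let $r_i$ be the empirical rate of $Z^i$ on $[0,s]$, projected on the interval $[A^{-1},C]$ which contains $m_i$. The first bound then follows from Lemma \ref{moments}. Otherwise $u\ge t/4$, and the $i$-th rate coordinate of $G^h_u/u$ is $2\sqrt{m_i}$ plus a centred Gaussian variable of variance $1/u$. We then define $2\sqrt{r_i}$ as the projection of this coordinate on the corresponding interval.

The second bound follows from the first one and Theorem \ref{filter}. The third follows from Jensen's inequality and Lemma \ref{moments}, applied to $\lambda^i_v-m_i=U(g^1)$. Finally, $\|h-h^0\|^2\le C\sum_{i\le K}(m_i-r_i)^2+C\gamma^2$.
\end{proof}

Fix $v\in(s,s+T]$ and put $\cH_v=(\cH,\bZ_{v-})$. For $f\in\HH$ with bounded coordinates, define $\cL f\in\R^K$ by
$$
(\cL f)_i=f_i+\sum_{j\le K}\int_{(s,v)}f_{ij}(v-w)\,\frac{dZ^j_w-r_jdw}{\sqrt{r_j}} .
$$
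The map $\cL$ is linear and depends only on $\cH_v$. We introduce the vectors $V$ and $\tilde V$ given by
$$
V_i=\frac{\hl^i_v-r_i}{\sqrt{r_i}},\qquad\tilde V=\cL(h-h^0).
$$

\begin{lemma}\label{lin}
Uniformly in $i$ and $v$, we have $\|V_i-\tilde V_i\|_{L^2}\le C\beta e^{-c(v-s)}+o_T(\beta)$ and $\|\tilde V_i\|_{L^4}\le C_T\beta$.
\end{lemma}

\begin{proof}
Put
$$
J_i=\sum_{j\le K}\int_{(s,v)}h_{ij}(v-w)\,\frac{dZ^j_w-m_jdw}{\sqrt{m_j}} .
$$
Lemmas \ref{cum} and \ref{moments} give $\|J_i\|_{L^4}\le C\beta$. They also show that the same sum of integrals over $[0,s]$ has $L^2$ norm at most $C\beta e^{-c(v-s)}$. By Theorem \ref{filter}, therefore,
$$
\Big\|\frac{\hl^i_v-m_i}{\sqrt{m_i}}-J_i\Big\|_{L^2}\le C\beta e^{-c(v-s)}+C\beta(\gamma+K^{-1/2}).
$$
It remains to replace the $m_j$ by the $r_j$. First,
$$
\Big|V_i-(h_i-h^0_i)-\frac{\hl^i_v-m_i}{\sqrt{m_i}}\Big|\le C(m_i-r_i)^2+C|m_i-r_i|\,|\hl^i_v-m_i| ,
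$$
and by Lemma \ref{rates} the right-hand side has $L^2$ norm at most $C\beta(\beta+N^{-1/2})$. Next, since $|h_{ij}|\le C/N$,
$$
|\tilde V_i-(h_i-h^0_i)-J_i|\le\frac CN\sum_{j\le K}|m_j-r_j|\,\big(Z^j_{s+T}-Z^j_s+T\big),
$$
which has $L^4$ norm at most $C_T\gamma\beta$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
The bound on $\mmse(h|\cH)$ follows from Lemma \ref{rates}.

\smallskip
{\bf Step 1.} We prove \eqref{locG}. Let $w\le T$. Consider the modified law under which $(\xi,\cH)$ is unchanged, but $G^h$ has drift $h^0$ instead of $h$ on $(u,u+w]$. The relative entropy of the true law with respect to this one is $\frac w2\E\|h-h^0\|^2\le CT\e^2$. By Pinsker's inequality, the two laws are at total variation distance $o_T(1)$.

Under the modified law, the new data are independent of $\xi$ given $\cH$. Lemma \ref{tv}, applied to $h-h^0$, thus gives
$$\mmse(h|\cH,G^h_{u+w})=\mmse(h|\cH)+o_T(\e^2).$$
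We conclude by \eqref{immse}.

\smallskip
{\bf Step 2.} On $(s,s+T]$, the intensity of $Z^i$ given $\xi$, $\cH$ and the recorded past is $\hl^i_v$. Without $\xi$, it is $\bar\lambda^i_v=\E[\hl^i_v|\cH_v]$. Both are at least $A^{-1}$, and \eqref{kl} gives
\begin{equation}\label{info}
I(\xi;\bZ_{s+T}\,|\,\cH)=\int_s^{s+T}\sum_{i\le K}\E[\ell(\hl^i_v,\bar\lambda^i_v)]\,dv .
\end{equation}
By \eqref{ell},
$$
\Big|\ell(\hl^i_v,\bar\lambda^i_v)-\frac{(\hl^i_v-\bar\lambda^i_v)^2}{2r_i}\Big|\le C|\hl^i_v-r_i|^3+C|\bar\lambda^i_v-r_i|^3 .
$$
By Jensen's inequality and Lemma \ref{rates}, the expectation of the right-hand side is at most
$$
C\,\|\hl^i_v-r_i\|_{L^2}\|\hl^i_v-r_i\|_{L^4}^2\le C\beta(N^{-1}+\beta^2)=o(\beta^2),
$$
where we used that $N^{-1}\le\beta/\sqrt K$. Since the $r_i$ are $\cH$-measurable, the integrand in \eqref{info} equals $\frac12\mmse(V|\cH_v)+o(\e^2)$. The square root of $\mmse(\cdot|\cH_v)$ is $1$-Lipschitz for the $L^2$ norm, and $\E\|V\|^2\le C\e^2$. By Lemma \ref{lin}, the integrand therefore equals
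\begin{equation}\label{integrand}
\frac12\mmse(\tilde V|\cH_v)+O(\e^2e^{-c(v-s)})+o_T(\e^2).
\end{equation}

{\bf Step 3.} Let $\QQ$ be the law under which $(\xi,\cH)$ is unchanged and, given $(\xi,\cH)$, the recorded individuals are independent Poisson processes with rates $r_i$ on $(s,s+T]$. By \eqref{kl}, \eqref{ell} and Lemma \ref{rates}, the relative entropy of the true law with respect to $\QQ$ is at most $CT\e^2$.

We have $\E\|\tilde V\|^4\le C_T\e^4$ by Lemma \ref{lin}. The same bound holds under $\QQ$, where the second term of $\tilde V_i$ is a compensated Poisson integral whose kernel has $L^2$ and $L^\infty$ norms at most $C\beta$. By Lemma \ref{tv}, we may thus compute $\mmse(\tilde V|\cH_v)$ under $\QQ$, at the cost of an error $o_T(\e^2)$.

Under $\QQ$, the new data are independent of $\xi$ given $\cH$. Hence $\tilde V-\E_\QQ[\tilde V|\cH_v]=\cL\Delta$, with $\Delta=h-\E[h|\cH]$. The isometry for compensated Poisson integrals gives
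$$
\E_\QQ\|\cL\Delta\|^2=\E\Big[\sum_{i\le K}\Delta_i^2+\sum_{i,j\le K}\int_0^{v-s}\Delta_{ij}(w)^2dw\Big]=\mmse(h|\cH)+O(\gamma^2e^{-c(v-s)}).
$$
Inserting this in \eqref{integrand} and integrating over $v$ proves \eqref{locZ}.
\end{proof}

\section{The final result in the general case}\label{smain}

\begin{proof}[Proof of Theorem \ref{main}]
Recall that $t\e^2=K+K^2t/N^2$.

\smallskip
{\bf Step 1.} We prove (i) for $f=h$. Fix $T_0\ge1$ and write $t=nT$, with $n$ an integer and $T\in[T_0,2T_0]$. Put $\mathcal I(s,u)=I(\xi;\bZ_s,G^h_u)$. If $s+u=t-T$, the chain rule and Proposition \ref{local} give
$$
\mathcal I(s+T,u)-\mathcal I(s,u+T)=I(\xi;\bZ_{s+T}|\cH)-I(\xi;G^h_{u+T}|\cH)=O(\e^2)+o_T(\e^2).
$$
Summing over $s=0,T,\dots,t-T$, we obtain
$$|\mathcal I(t,0)-\mathcal I(0,t)|\le Ct\e^2/T_0+o_T(t\e^2).$$
As $T_0$ is arbitrary, $I(\xi;\bZ_t)=I(\xi;G^h_t)+o(t\e^2)$, uniformly in the law of $\xi$. We may therefore apply this to the conditional laws of $\xi$ given $S$ and given $(\zeta,S)$. Then (i) follows from the identity $I(\zeta;\cdot\,|S)=I(\xi;\cdot\,|S)-I(\xi;\cdot\,|\zeta,S)$.

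\smallskip
{\bf Step 2.} We prove (i) for a general $f$. Let $\eta\in(0,1)$. Adding an observation of $h$ with noise variance $1/t$ and an independent observation of $f-h$ with noise variance $\eta/t$ gives an observation of $f$ with noise variance $(1+\eta)/t$. By data processing and \eqref{immse},
$$
I(\xi;G^f_{t/(1+\eta)}\,|\,S)\le I(\xi;G^h_t\,|\,S)+\frac t{2\eta}\E\|f-h\|^2 .
$$
Estimating the rate part of $f$ by the data and its covariance part by $0$, we see that
\begin{equation}\label{bound}
\mmse(f|G^f_s)\le C\e^2\qquad\hbox{for }s\ge t/2 .
\end{equation}
By \eqref{immse}, it follows that $I(\xi;G^f_t|S)\le I(\xi;G^h_t|S)+C\eta t\e^2+o(t\e^2)$. The same holds with $f$ and $h$ exchanged. Since $\eta$ and $S$ are arbitrary, (i) is proved. It holds along all sequences satisfying \eqref{reg}, hence uniformly when $t$ is replaced by any $s\in[t/2,t]$.

\smallskip
{\bf Step 3.} We prove the lower bound in (ii). Put
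$$M^Z_\Pi(s)=\mmse(\Pi f|\bZ_s),\qquad M^G_\Pi(s)=\mmse(\Pi f|G^f_s).$$
Both functions are nonincreasing. Fix $\eta'>0$ and let $G'$ be a Gaussian observation of $\Pi f$ of duration $\eta't$, with an independent noise. For $\cD=\bZ_s$ or $\cD=G^f_s$,
$$I(\xi;G'|\cD)=I(\xi;G')+I(\xi;\cD|G')-I(\xi;\cD).$$
We apply (i) to the network $(\xi,G')$, with and without the side information $G'$. This gives $I(\xi;G'|\bZ_s)=I(\xi;G'|G^f_s)+o(t\e^2)$.

By \eqref{immse}, the left-hand side is at most $\frac12\eta'tM^Z_\Pi(s)$. Since $G'$ can be realized as $\Pi(G^f_{s+\eta't}-G^f_s)$, the information on the right is at least $\frac12\eta'tM^G_\Pi(s+\eta't)$. Hence, uniformly in $s\in[t/2,t]$,
\begin{equation}\label{low}
M^Z_\Pi(s)\ge M^G_\Pi(s+\eta't)-o(\e^2).
\end{equation}
Taking $s=t$ and $\eta'=\eta$ gives the lower bound.

\smallskip
{\bf Step 4.} We prove the upper bound in (ii). Let $J=[(1-\eta)t,t]$. Cut $J$ into intervals of a common length $T\in[T_0,2T_0]$, and sum \eqref{locZ}, with $u=0$, over these intervals. The function $s\mapsto\mmse(h|\bZ_s)$ is monotone and bounded by $C\e^2$ on $J$, so its Riemann sum differs from its integral by at most $CT\e^2$. It also differs from $\mmse(f|\bZ_s)$ by $o(\e^2)$. As $T_0$ is arbitrary,
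$$
I(\xi;\bZ_t)-I(\xi;\bZ_{(1-\eta)t})=\frac12\int_J\mmse(f|\bZ_s)\,ds+o(t\e^2).
$$
Let $\Pi'=\mathrm{Id}-\Pi$. By (i) and \eqref{immse},
$$
\int_J(M^Z_\Pi+M^Z_{\Pi'})\,ds=\int_J(M^G_\Pi+M^G_{\Pi'})\,ds+o(t\e^2).
$$
By \eqref{low} for $\Pi'$ and by \eqref{bound}, we have $\int_JM^Z_{\Pi'}\ge\int_JM^G_{\Pi'}-C\eta't\e^2-o(t\e^2)$ for every $\eta'>0$. Thus $\int_JM^Z_\Pi\le\int_JM^G_\Pi+o(t\e^2)$. By monotonicity, $M^Z_\Pi(t)\le M^G_\Pi((1-\eta)t)+o(\e^2)$.
\end{proof}

\section{Matrix analysis for Bernoulli graphs}\label{smat}

We now work with the model of Subsection \ref{ex}, which satisfies $(H)$. Put
$$
\bar\theta_{ij}=P_{\sigma_i\sigma_j},\qquad W=\theta-\bar\theta,\qquad R_i=\sum_{j=1}^N\theta_{ij},\qquad \bar m=\frac\mu{1-\Lambda p},
$$
and $m'_i=\mu+\Lambda\bar mR_i/N$. We define $f\in\HH$ by
\begin{equation}\label{deff}
f_i=2\sqrt{m'_i},\qquad f_{ij}=\frac1N\big(\chi_{\sigma_i\sigma_j}+W_{ij}\phi\big).
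\end{equation}

\begin{lemma}\label{approx}
As $K\to\infty$, we have $\E\|f-h\|^2=o(\gamma^2)$.
\end{lemma}

\begin{proof}
Let $\Omega_N$ be the event on which all the entries of $W\one$, $W^T\one$, $\bar\theta W$, $W\bar\theta$, $W\bar\theta^T$ and $W^2$, and all the off-diagonal entries of $WW^T$, are at most $N^{3/4}$ in absolute value. Given $\sigma$, each of these entries is, up to two bounded terms, a sum of at most $N$ independent centred variables bounded by $1$. By Hoeffding's inequality, $\PP(\Omega_N^c)\le CN^2e^{-c\sqrt N}$.

For $c$ small enough, $\sum_{n\geq1} n\bar p^{\,n}\phi^{*n}(u)\le Ce^{-cu}$, as in Lemma \ref{cum}. In particular, the entries of $\psi(u)$ and $\chi(u)$ are at most $Ce^{-cu}$, uniformly in $d$. Hence $\|f-h\|^2\le CK$ always holds, and we may work on $\Omega_N$. There, all row and column sums of $\theta$ are at most $N\bar p$.

\smallskip
{\bf Step 1.} We study the covariance part. The matrices $E_n=N^{1-n}(\theta^n-\bar\theta^n)$ satisfy
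$$
E_2=\frac{\bar\theta W+W\bar\theta+W^2}N,\qquad E_{n+1}=\frac\theta NE_n+\frac{W\bar\theta}N\Big(\frac{\bar\theta}N\Big)^{n-1}.
$$
Their entries are therefore bounded by $Cn\bar p^{\,n}N^{-1/4}$ for $n\ge2$. Since $N^{1-n}(\bar\theta^n)_{ij}=d^{1-n}(P^n)_{\sigma_i\sigma_j}$, we obtain
$$
N\Psi_{ij}(u)=\psi_{\sigma_i\sigma_j}(u)+W_{ij}\phi(u)+O(N^{-1/4}e^{-cu}).
$$
We insert this in \eqref{mom}. The first formula gives $m_i=\bar m+O(N^{-1/4})$. In the second one, the terms of the sum over $l$ which contain $W$ involve
$$
\frac1N\sum_lW_{il}\psi_{\sigma_j\sigma_l}(v)=\sum_{n\ge1}\phi^{*n}(v)\big(W(\bar\theta^T/N)^n\big)_{ij}=O(N^{-1/4}e^{-cv}),
$$
the same quantity with $i$ and $j$ exchanged, and $N^{-1}(WW^T)_{ij}$. Hence, for $i\ne j$,
$$|h_{ij}(u)-f_{ij}(u)|\le CN^{-5/4}e^{-cu}.$$
The diagonal terms contribute at most $CK/N^2$ to the squared norm. Altogether, the covariance part contributes $O(\gamma^2N^{-1/2}+\gamma^2/K)$.

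\smallskip
{\bf Step 2.} We study the rate part. In vector notation, $m=\mu\one+\Lambda\theta m/N$ and $m'=\bar m\one+\Lambda\bar mW\one/N$. It follows that
$$
m-m'=\frac{\Lambda\theta}N(m-m')+\frac{\Lambda^2\bar m}{N^2}\,\theta W\one .
$$
On $\Omega_N$, the operator norm of $\Lambda\theta/N$ is at most $\Lambda\bar p<1$, so that $\|m-m'\|\le CN^{-2}\|\theta W\one\|$.

In $(\theta W\one)_i=\sum_{j,l}\theta_{ij}W_{jl}$, the terms with $j\ne i$ are independent and centred given $\sigma$ and the $i$-th row of $\theta$. Those with $j=i$ add up to at most $N$ in absolute value. Thus $\E\|\theta W\one\|^2\le4N^3$ and $\E[\one_{\Omega_N}\|m-m'\|^2]\le C/N$. By exchangeability, the first $K$ coordinates contribute at most $CK/N^2=C\gamma^2/K$.
\end{proof}

\section{Proof of the main results for Bernoulli graphs}\label{sber}

In both theorems, \eqref{reg} holds and $\e$ is of order $\gamma$. By Lemma \ref{approx}, Theorem \ref{main} applies to the signal $f$ of \eqref{deff}. We let $\Pi$ be the projection on the covariance part, and we write $G^f_s=(X_s,Y_s)$, where $X_s$ is the rate part and $Y_s$ the covariance part.

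We use two properties of $X_s$. First, it is independent of $\sigma$. Indeed, given $\sigma$, the $R_i$ are independent, and their law does not depend on $\sigma$ because the rows of $P$ are rearrangements of one another. Second, given $\sigma$, it depends on $\theta^K$ only through the $K$ row sums of this matrix. Each of them takes $K+1$ values, so that
\begin{equation}\label{rows}
I(\theta^K;X_s\,|\,\sigma)\le K\log(K+1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{edges}]
Here $\sigma$ is constant. The observation $Y_t$ is equivalent to $K^2$ independent observations $\sqrt\tau\|\phi\|_2\theta_{ij}+\cN_{ij}$. Since $X_t$ and $Y_t$ are independent given $\theta^K$, \eqref{rows} gives $I(\theta^K;X_t|Y_t)\le K\log(K+1)$. Hence
$$I(\theta^K;G^f_t)=K^2I(\vartheta;y)+O(K\log K),$$
and the limit of the information follows from Theorem \ref{main}(i).

The entries of $\theta^K$ are independent given $Y_t$. By Lemma \ref{pinsker},
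$$
\sum_{i,j\le K}\mmse(\theta_{ij}|G^f_t)=K^2\mmse(\vartheta|y)+O(K\log K).
$$
This holds for every $\tau$, and $\mmse(\vartheta|y)$ is continuous in $\tau$. Moreover,
$$\mmse(\Pi f|\cdot)=N^{-2}\|\phi\|_2^2\sum_{i,j\le K}\mmse(\theta_{ij}|\cdot).$$
Theorem \ref{main}(ii) thus shows that $K^{-2}\sum_{i,j\le K}\mmse(\theta_{ij}|\bZ_t)\to\mmse(\vartheta|y)$. By exchangeability, all the off-diagonal terms are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classes}]
Now $t\gamma^2=\tau K$. Write $\Pi f=g+w$, with $g_{ij}=\chi_{\sigma_i\sigma_j}/N$ and $w_{ij}=W_{ij}\phi/N$. Let $Y^0_u$ be a Gaussian observation of $g$ of duration $u$, with an independent noise. Then $Y^0_t$ is equivalent to $Y^\tau$, and $\mmse(g|\cdot)=\gamma^2M(\cdot)$. Fix $t'\in[t/2,2t]$, and for $s,u\in[0,3t]$ put $\cD_{s,u}=(X_{t'},Y_s,Y^0_u)$.

\smallskip
{\bf Step 1.} We show that almost nothing is learnt about $w$. By \eqref{rows} and \eqref{immse},
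$$
I(\theta^K;\cD_{s,u}\,|\,\sigma)\le K\log(K+1)+\frac s2\E\|w\|^2\le CK\log K .
$$
By Theorem \ref{main}(i), a bound of the same form holds for $I(\theta^K;\bZ_t|\sigma)$. Let $\cD$ be any function of $(\sigma,\cD_{s,u})$, or any function of $(\sigma,\bZ_t)$. Lemma \ref{pinsker} and Jensen's inequality give
$$\E\|\E[w|\cD]\|^2\le CN^{-2}K\log K=o(\gamma^2).$$
Since $\E[w|\sigma]=0$ and $\|g\|\le C\gamma$, we deduce that
\begin{equation}\label{split}
\mmse(g+w|\cD)=\mmse(g|\cD)+\E\|w\|^2+o(\gamma^2).
\end{equation}

{\bf Step 2.} We remove $w$ and the rate part from the Gaussian model. Put
$$\mathcal J(s,u)=I(\sigma^K;\cD_{s,u})=I(\xi;\cD_{s,u})-I(\xi;\cD_{s,u}|\sigma^K).$$
Recall that $g$ is a function of $\sigma^K$. By \eqref{immse} and \eqref{split},
\begin{align*}
2\,\partial_u\mathcal J&=\mmse(g|\cD_{s,u}),\\
2\,\partial_s\mathcal J&=\mmse(g+w|\cD_{s,u})-\mmse(g+w|\sigma^K,\cD_{s,u})=\mmse(g|\cD_{s,u})+o(\gamma^2).
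\end{align*}
These derivatives are continuous in $(s,u)$, by Lemma \ref{tv} used as in the proof of \eqref{locG}. Integrating along the segment from $(0,s)$ to $(s,0)$, we get $\mathcal J(s,0)=\mathcal J(0,s)+o(K)$. Since $X_{t'}$ is independent of $(\sigma,Y^0)$, this means that, uniformly in $s\le3t$,
\begin{equation}\label{JJ}
I(\sigma^K;X_{t'},Y_s)=I(\sigma^K;Y^0_s)+o(K).
\end{equation}
Taking $s=t'=t$ and using Theorem \ref{main}(i) proves the first claim.

\smallskip
{\bf Step 3.} By the formulae for the derivatives of $\mathcal J$, \eqref{JJ} can be written
$$
\int_0^s\mmse(g|X_{t'},Y_v)\,dv=\int_0^s\mmse(g|Y^0_v)\,dv+o(K).
$$
Both integrands are nonincreasing. Comparing the integrals over $[t'-\eta t,t']$ and over $[t',t'+\eta t]$, we find
$$
\mmse(g|Y^0_{t'+\eta t})-o(\gamma^2)\le\mmse(g|G^f_{t'})\le\mmse(g|Y^0_{t'-\eta t})+o(\gamma^2).
$$
On the other hand, by \eqref{split}, the inequalities of Theorem \ref{main}(ii) remain true when $\Pi f$ is replaced by $g$. Combining the two statements for $t'=(1\pm\eta)t$ proves the second claim with $2\eta$ in place of $\eta$. This suffices, since $\eta$ is arbitrary.
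\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
Note that $|\delta|\le p$. For $z\in\{p,\delta\}$, put
$$
\psi_z=\sum_{n\ge1}z^n\phi^{*n},\qquad\chi_z(u)=\psi_z(u)+\int_0^\infty\psi_z(u+v)\psi_z(v)\,dv .
$$
Diagonalizing $P$ gives $\chi_{\sigma_i\sigma_j}=\chi_p+\sigma_i\sigma_j\chi_\delta$. The even extension of $\chi_\delta$ has Fourier transform $|1+\hat\psi_\delta|^2-1=|1-\delta\hat\phi|^{-2}-1$. This function does not vanish at $0$, and Plancherel's formula gives $2\|\chi_\delta\|_2^2=\kappa>0$. Take $\tau=\rho/\kappa$. Projecting $Y^\tau_{ij}+Y^\tau_{ji}$ on $\chi_\delta$, we see that $Y^\tau$ is equivalent to the observation of
\begin{equation}\label{wig}
\sqrt{\rho/K}\,\sigma_i\sigma_j+\cN_{ij},\qquad1\le i<j\le K,
\end{equation}
with independent standard Gaussian variables $\cN_{ij}$.

Suppose for a moment that the labels in \eqref{wig} are independent and uniform. It is proved in \cite{DAM}, see also \cite{LM}, that the mutual information divided by $K$ and the optimal mean square error for $\sigma_1\sigma_2$ then converge to the two limits in the statement. It is also shown there that $q$ is continuous in $\rho$ and is positive exactly when $\rho>1$.

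The true law of $\sigma^K$ is within total variation distance $CK/N$ of the uniform one \cite{DiF}. As $\sigma^K$ takes $2^K$ values, changing the law changes the information by $o(K)$ and the error by $o(1)$. The two limits now follow from Theorem \ref{classes}, the continuity of $q$, and exchangeability.

Finally, put $s_{ij}=\E[\sigma_i\sigma_j|\bZ_t]$, so that $K^{-2}\sum_{i,j\le K}\E[s_{ij}^2]\to q^2$. For any estimator $\hat\sigma$,
$$
\E\Big[\Big(\frac1K\sum_{i\le K}\hat\sigma_i\sigma_i\Big)^2\Big]=\frac1{K^2}\sum_{i,j\le K}\E[\hat\sigma_i\hat\sigma_js_{ij}]\le q+o(1),
$$
by the Cauchy--Schwarz inequality. This tends to $0$ if $\rho\le1$. If $\rho>1$, draw $\hat\sigma$ from the conditional law of $\sigma^K$ given $\bZ_t$. The left-hand side then tends to $q^2>0$, and it is a lower bound for $\E|K^{-1}\sum_{i\le K}\hat\sigma_i\sigma_i|$.
\end{proof}

\section{Appendix}

The first lemma says that the optimal mean square error is stable under small changes of the law.

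\begin{lemma}\label{tv}
Let $V$ take values in a separable Hilbert space and let $\cD$ be another random variable. Consider two laws for $(V,\cD)$ at total variation distance at most $\alpha\in(0,1]$, and suppose that $\E\|V\|^4\le b^4$ under both. Then the two values of $\mmse(V|\cD)$ differ by at most $8b^2\alpha^{1/3}$.
\end{lemma}

\begin{proof}
Let $V'$ be the projection of $V$ on the centred ball of radius $Lb$. Under each law, $\E\|V-V'\|^2\le b^2/L^2$, so that $|\mmse(V|\cD)-\mmse(V'|\cD)|\le2b^2/L$. To estimate $V'$, it is enough to consider estimators with values in the same ball. Their loss is at most $4L^2b^2$, so the two values of $\mmse(V'|\cD)$ differ by at most $4L^2b^2\alpha$. Take $L=\alpha^{-1/3}$.
\end{proof}

The second lemma bounds what can be learnt about independent bits.

\begin{lemma}\label{pinsker}
Let $\vartheta=(\vartheta_1,\dots,\vartheta_n)$ have $\{0,1\}$-valued entries which are independent given $S$. For any random variable $\cD$,
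$$
\sum_{l=1}^n\E\big[(\E[\vartheta_l|S,\cD]-\E[\vartheta_l|S])^2\big]\le\frac12I(\vartheta;\cD\,|\,S).
$$
\end{lemma}

\begin{proof}
By Pinsker's inequality, the $l$-th term is at most $\frac12I(\vartheta_l;\cD|S)$. By conditional independence and the subadditivity of entropy, $\sum_lI(\vartheta_l;\cD|S)\le I(\vartheta;\cD|S)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLM} J. R. Baars, R. J. A. Laeven and M. R. H. Mandjes, \emph{Graphon Hawkes processes: sparse estimation and network recovery}, arXiv:2610.16677.

\bibitem{Bre} P. Br\'emaud, \emph{Point processes and queues: martingale dynamics}, Springer, 1981.

\bibitem{BR} B. A. W. Brinkman, F. Rieke, E. Shea-Brown and M. A. Buice, \emph{Predicting how and when hidden neurons skew measured synaptic interactions}, PLoS Comput. Biol. 14 (2018).

\bibitem{CLO} J. Chevallier, E. L\"ocherbach and G. Ost, \emph{Inferring the dependence graph density of binary graphical models in high dimension}, arXiv:2406.07066.

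\bibitem{CO} J. Chevallier and G. Ost, \emph{Community detection for binary graphical models in high dimension}, arXiv:2411.15627.

\bibitem{CF} T. H. N. Coelho, D. Figueiredo, G. Iacobelli, G. Ost and C. C. Pinto, \emph{First and second order firing statistics of large neuronal networks with community structure}, arXiv:2610.41706.

\bibitem{DF} S. Delattre and N. Fournier, \emph{Statistical inference versus mean field limit for Hawkes processes}, Electron. J. Stat. 10 (2016), 1223--1295.

\bibitem{DAM} Y. Deshpande, E. Abbe and A. Montanari, \emph{Asymptotic mutual information for the balanced binary stochastic block model}, Inf. Inference 6 (2017), 125--170.

\bibitem{DiF} P. Diaconis and D. Freedman, \emph{Finite exchangeable sequences}, Ann. Probab. 8 (1980), 745--764.

\bibitem{GSV} D. Guo, S. Shamai and S. Verd\'u, \emph{Mutual information and minimum mean-square error in Gaussian channels}, IEEE Trans. Inform. Theory 51 (2005), 1261--1282.

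\bibitem{H} A. G. Hawkes, \emph{Spectra of some self-exciting and mutually exciting point processes}, Biometrika 58 (1971), 83--90.

\bibitem{HO} A. G. Hawkes and D. Oakes, \emph{A cluster process representation of a self-exciting process}, J. Appl. Probab. 11 (1974), 493--503.

\bibitem{HP} T. Hoffmann, L. Peel, R. Lambiotte and N. S. Jones, \emph{Community detection in networks without observing edges}, Sci. Adv. 6 (2020).

\bibitem{JHR} S. Jovanovi\'c, J. Hertz and S. Rotter, \emph{Cumulants of Hawkes point processes}, Phys. Rev. E 91 (2015), 042802.

\bibitem{KXZ} F. Krzakala, J. Xu and L. Zdeborov\'a, \emph{Mutual information in rank-one matrix estimation}, IEEE Information Theory Workshop (2016), 71--75.

\bibitem{LP} G. Last and M. D. Penrose, \emph{Poisson process Fock space representation, chaos expansion and covariance inequalities}, Probab. Theory Related Fields 150 (2011), 663--690.

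\bibitem{LM} M. Lelarge and L. Miolane, \emph{Fundamental limits of symmetric low-rank matrix estimation}, Probab. Theory Related Fields 173 (2019), 859--929.

\bibitem{LB} J. Linkerh\"agner, M. Bortolasi, L. Baldassari, M. V. de Hoop and I. Dokmani\'c, \emph{On minimal observation time for recovering latent Hawkes networks}, arXiv:2605.08400.

\bibitem{L1} C. Liu, \emph{Statistical inference for a partially observed interacting system of Hawkes processes}, Stochastic Process. Appl. 130 (2020), 5636--5694.

\bibitem{L2} C. Liu, \emph{Central limit theorem for a partially observed interacting system of Hawkes processes}, arXiv preprint, 2019.

\bibitem{LXZ} C. Liu, L. Xu and A. Zhang, \emph{Central limit theorem for a partially observed interacting system of Hawkes processes I: subcritical case}, arXiv:2601.01189.

\bibitem{WE} H.-T. Wai, Y. C. Eldar, A. E. Ozdaglar and A. Scaglione, \emph{Community inference from partially observed graph signals: algorithms and analysis}, IEEE Trans. Signal Process. 70 (2022).

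\bibitem{Za} M. Zakai, \emph{On mutual information, likelihood ratios, and estimation error for the additive Gaussian channel}, IEEE Trans. Inform. Theory 51 (2005), 3017--3024.

\end{thebibliography}

\end{document}
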